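\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{open}{Open problem}

\title{The sharp integrability of the drift for backward uniqueness of parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation with a time-dependent drift $b$ in a smooth bounded domain, with Dirichlet or Neumann boundary conditions. When $b$ is bounded, it is classical that a nonzero solution cannot vanish in finite time.

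We show that this is no longer true when $b$ is only bounded in $L^q$ for every finite $q$. More precisely, given a nondecreasing function $\Theta$, the bounds $\|b(t)\|_{L^q}\le K\Theta(q)$ guarantee backward uniqueness if and only if $\int^\infty\Theta(q)^{-2}\,dq$ diverges. The counterexamples are smooth real solutions in the unit disk, driven by a drift which is supported in a shrinking layer near the boundary.

As a consequence, backward uniqueness holds for all drifts in $L^p_tL^q_x$ exactly when $q=\infty$ and $p\ge2$. The same results hold for the Fokker--Planck equation.

\bigskip
\noindent\textbf{Mathematics Subject Classification 2020:} 35K20, 35A02, 35B60, 35Q84.
\end{abstract}

\section{Introduction}

This paper is concerned with the scalar parabolic equation
\begin{equation}\label{eq:drift}
u_t-\Delta u=b(x,t)\cdot\nabla u\qquad\text{in }\Omega\times(0,T),
\end{equation}
and with its companion in divergence form, the Fokker--Planck equation
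\begin{equation}\label{eq:fp}
\rho_t-\Delta\rho=\dv(b(x,t)\rho)\qquad\text{in }\Omega\times(0,T).
\end{equation}
Here $\Omega\subseteq\re^d$ is a smooth bounded domain, $d\ge2$, and the boundary conditions are homogeneous, of Dirichlet or Neumann type. One says that \emph{backward uniqueness} holds if every solution which vanishes at time $T$ vanishes identically.

The natural scale of assumptions on the drift is the Ladyzhenskaya--Prodi--Serrin one,
\begin{equation}\label{eq:lps}
b\in L^p((0,T),L^q(\Omega)),\qquad \frac2p+\frac dq\le1,\qquad q>d.
\end{equation}
In this range the forward problem is well posed, and the drift is a small perturbation at small scales. The question we address is whether backward uniqueness holds as well.

For $q=\infty$ the answer is positive. It goes back to Lions and Malgrange~\cite{LM}, and to the method of Dirichlet quotients of Agmon and Nirenberg~\cite{AN}, later developed in~\cite{BT,G}. Kukavica~\cite{K2} showed that this method tolerates logarithmic losses. For bounded drifts it gives a double exponential lower bound on the decay. This rate is attained on the torus, as shown by Krymskii, Logunov and Pagano~\cite{KLP} with a complex drift, and by Rowan~\cite{R} with a real incompressible one.

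The case of finite $q$ has resisted. In the whole space, Kukavica~\cite{K1} proved for a class of unbounded coefficients that a solution which vanishes at time $T$ does so to infinite order. He deduced backward uniqueness for zero order potentials in $L^\infty_tL^r_x$ with $r>d/2$, when the drift is absent. Koch and Tataru~\cite{KT} proved strong unique continuation for drifts at the critical integrability $L^{d+2}_{x,t}$. Kukavica and Le~\cite{KL} estimated the vanishing order of periodic solutions for drifts in $L^\infty_tL^q_x$ with $q>2d$, under the hypothesis that the solution never vanishes identically and that its Dirichlet quotient stays bounded. The recent lower bounds of Kukavica and Xu~\cite{KX1,KX2} in the whole space reach the critical exponent for the potential, but the drift is zero or bounded. To our knowledge, no proof and no counterexample was known for \eqref{eq:drift} in a bounded domain under \eqref{eq:lps} with $q$ finite.

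This leaves two questions.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Does \eqref{eq:lps} imply backward uniqueness, at least for $p=\infty$ and $q$ large?
\item If not, how much integrability of the drift is needed?
\end{enumerate}

We answer both. In Theorem~\ref{thm:bu} we prove backward uniqueness when $\|b(t)\|_{L^q}\le K\Theta(q)$ for all finite $q$, and
\begin{equation}\label{eq:osgood}
\int_1^{\infty}\frac{dq}{\Theta(q)^2}=+\infty.
\end{equation}
This is the easy half. It combines the Dirichlet quotient with Yudovich's device~\cite{Y} of letting $q$ depend on the solution, and it is close in spirit to~\cite{K2}. The main contribution is Theorem~\ref{thm:ext}, where we construct smooth real solutions in the disk which vanish in finite time. In Theorem~\ref{thm:opt} we deduce that backward uniqueness fails for \emph{every} $\Theta$ which violates \eqref{eq:osgood}. In particular, the answer to the first question is negative for all finite $q$.

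As in the constructions of Pli\'s~\cite{P}, Miller~\cite{Mi} and Meshkov~\cite{Me}, and in~\cite{KLP,R}, our solution runs through eigenfunctions of increasing frequency $N$. A drift of size $B$ can raise $\log N$ at rate $B^2$, so that a very slow growth of $B$ is enough to reach infinite frequency in finite time. In order to keep all $L^q$ norms bounded, we confine the drift to a set of measure about $N^{-2/3}$. To this end we use the whispering gallery modes of the disk, which concentrate in a boundary layer of that width.

Two obstacles arise. First, old modes decay more slowly than new ones, so they must be removed exactly, also in the interior where there is no drift. We do this by means of Tychonoff series~\cite{T}, as in the null controllability of the heat equation~\cite{J,MRR}. Second, a drift cannot absorb an error at a critical point of the solution. We alternate between two families of modes, so that the error can always be placed where a single mode dominates. Then an explicit quadratic correction makes the error divisible by the angular derivative of the solution.

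Section~\ref{sec:st} contains the setting, two classical results, and our main statements. The proofs are in Section~\ref{sec:pf}. Section~\ref{sec:app} deals with Lebesgue and exponential classes, higher dimensions, and probability densities.

\section{Statements}\label{sec:st}

\subsection{Notation and classical results}

All functions are real unless stated otherwise. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Let $V:=H^1_0(\Omega)$ in the Dirichlet case and $V:=H^1(\Omega)$ in the Neumann case. Let $A:=1-\Delta$ be the self-adjoint operator on $L^2(\Omega)$ with form domain $V$.

A solution of \eqref{eq:drift} is a function
$$u\in L^2((0,T),D(A))\cap H^1((0,T),L^2(\Omega))$$
which satisfies the equation almost everywhere. A solution of \eqref{eq:fp} is a function $\rho\in L^2((0,T),V)\cap H^1((0,T),V')$ such that, for almost every $t$,
$$\langle\rho_t,\varphi\rangle+\int_\Omega(\nabla\rho+b\rho)\cdot\nabla\varphi\,dx=0\qquad\forall\varphi\in V.$$
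Thus the Neumann condition for \eqref{eq:fp} is the no-flux condition. Both kinds of solution are continuous in time with values in $L^2(\Omega)$.

We use the classical inequality for the Dirichlet quotient in the form given in~\cite[Lemma~3.5]{GGH}.

\begin{thmbibl}[Dirichlet quotient]\label{thm:A}
Let $A$ be a nonnegative self-adjoint operator on a Hilbert space $H$ with norm $|\cdot|$. Let $I$ be a bounded open interval, let $v\in L^2(I,D(A))\cap H^1(I,H)$ be such that $v(t)\neq0$ for every $t\in I$, and let $f:=v'+Av$.

Then $Q:=|A^{1/2}v|^2/|v|^2$ is locally absolutely continuous in $I$, and almost everywhere
$$Q'\le-\frac{|Av-Qv|^2}{|v|^2}+\frac{|f|^2}{|v|^2}.$$
\end{thmbibl}

Let $J_n$ be the Bessel function of order $n$, and let $\Ai$ be the Airy function. For $i\in\{1,2\}$, in the Dirichlet case we denote by $z_{n,i}$ the $i$-th positive zero of $J_n$, and by $-\alpha_i$ the $i$-th zero of $\Ai$. In the Neumann case the same symbols denote the zeros of $J_n'$ and $\Ai'$. The following facts are in~\cite[\S\S9.7, 9.9, 10.19(iii), 10.21(vii)]{DLMF}.

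\begin{thmbibl}[Bessel functions near the turning point]\label{thm:B}
As $n\to+\infty$ we have
$$z_{n,i}=n+2^{-1/3}\alpha_in^{1/3}+O(n^{-1/3}),$$
and $n^{1/3}J_n(n+\xi n^{1/3})\to2^{1/3}\Ai(-2^{1/3}\xi)$ for every real $\xi$.

Moreover, the functions
$$P_i(y):=2^{1/3}\Ai(2^{1/3}y-\alpha_i)$$
have the following properties: $P_1$ is positive in $(0,+\infty)$, $P_2$ has a zero in $(0,+\infty)$ and is eventually positive, and $P_1(y)/P_2(y)\to0$ as $y\to+\infty$.
\end{thmbibl}

\subsection{Main results}

Let $\Theta:[1,+\infty)\to[1,+\infty)$ be nondecreasing. We call a measurable drift \emph{$\Theta$-bounded} if there exists $K$ such that, for almost every $t\in(0,T)$,
$$\|b(t)\|_q\le K\Theta(q)\qquad\forall q\in[1,+\infty).$$

We begin with the positive result.

\begin{thm}[Backward uniqueness]\label{thm:bu}
Let $\Omega\subseteq\re^d$ be a smooth bounded domain, with Dirichlet or Neumann conditions. Assume that $\Theta$ satisfies \eqref{eq:osgood} and that $b$ is $\Theta$-bounded.

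Then every solution of \eqref{eq:drift} or \eqref{eq:fp} which vanishes at time $T$ vanishes in $[0,T]$.
\end{thm}

Now let $D\subseteq\re^2$ be the unit disk, with polar coordinates $(r,\theta)$. Our drifts are purely angular, namely
\begin{equation}\label{eq:angular}
b(x,t):=\omega(x,t)\,(-x_2,x_1).
\end{equation}
In this case $|b|\le|\omega|$, $b\cdot\nabla u=\omega u_\theta$, and $\dv(b\rho)=(\omega\rho)_\theta$.

\begin{thm}[Extinction in finite time]\label{thm:ext}
Let $\beta:[1,+\infty)\to[1,+\infty)$ be nondecreasing and locally Lipschitz continuous. Assume that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $(\log\beta)'(\sigma)\le1/10$ for almost every large $\sigma$,
\item $\int_1^\infty\beta(\sigma)^{-2}\,d\sigma<+\infty$.
\end{enumerate}
Choose either the Dirichlet or the Neumann condition on $\partial D$.

Then there exist positive constants $T$ and $C$, a nondecreasing unbounded function $N:[0,T)\to[e,+\infty)$, and functions $u\in C^\infty(\overline D\times[0,T])$ and $\omega\in C^\infty(\overline D\times[0,T))$ with the following properties.
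\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Equation)} The function $u$ satisfies the boundary condition, and
$$u_t-\Delta u=\omega u_\theta\qquad\text{in }D\times[0,T).$$
\item \emph{(Extinction)} We have $u(T)\equiv0$, while $u_\theta(t)\not\equiv0$ for every $t\in[0,T)$.
\item \emph{(Size of the drift)} For every $t\in[0,T)$ we have $|\omega(x,t)|\le C\beta(\log N(t))$, and $\omega(\cdot,t)$ has compact support in $\{0<1-r<CN(t)^{-2/3}\}$.
\item \emph{(Time scale)} For every $p\in[0,2]$ we have
$$\int_0^T\beta(\log N(t))^p\,dt\le C\int_1^\infty\beta(\sigma)^{p-2}\,d\sigma.$$
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:fp}
The function $u$ solves \eqref{eq:drift} with the drift \eqref{eq:angular}. Differentiating with respect to $\theta$, we see that $\rho:=u_\theta$ solves \eqref{eq:fp} with the same drift and the same type of boundary condition. Also $\rho$ is nonzero for $t<T$, and vanishes at time $T$. Thus one drift disproves backward uniqueness for both equations.
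\end{rmk}

The next result shows that Theorem~\ref{thm:bu} cannot be improved.

\begin{thm}[Optimality]\label{thm:opt}
Let $\Theta:[1,+\infty)\to[1,+\infty)$ be a nondecreasing function for which the integral in \eqref{eq:osgood} is finite. Let $\Omega=D$, with Dirichlet or Neumann conditions.

Then there exist $T>0$ and a $\Theta$-bounded drift $b\in C^\infty(\overline D\times[0,T),\re^2)$ such that both \eqref{eq:drift} and \eqref{eq:fp} have a solution in $C^\infty(\overline D\times[0,T])$ which is nonzero for every $t<T$ and vanishes at time $T$. Moreover, $\|b(t)\|_q\to0$ as $t\to T^-$ for every finite $q$.
\end{thm}

\begin{rmk}
A smallness assumption does not help. Given a finite $q$, we can make the norm of $b$ in $L^\infty_tL^q_x$ as small as we wish, just by starting from a later time. Assuming more regularity of the solution does not help either, because our solutions are smooth up to time $T$.
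\end{rmk}

The construction uses the curvature of the boundary, and it says nothing about the whole space or the flat torus. It also suggests the following question.

\begin{open}
Does Theorem~\ref{thm:opt} hold in every smooth bounded domain? Can the drift be chosen divergence free?
\end{open}

\section{Proofs}\label{sec:pf}

\subsection{Estimates for a single mode}\label{sec:mode}

In this subsection $N$ is a large real number, $i\in\{1,2\}$, $n$ is an even positive integer with $|z_{n,i}-N|\le2$, and $B\in[1,N^{1/8}]$. By Theorem~\ref{thm:B} such an integer exists, and $n=N+O(N^{1/3})$. We set
\begin{equation}\label{eq:param}
\lambda:=z_{n,i}^2,\qquad\tau:=\frac1{BN},\qquad\ep:=\frac{B}{N^{1/3}},\qquad R:=N^{3/4},\qquad y:=N^{2/3}(1-r).
\end{equation}
Note that $N^{4/3}\ep=1/\tau$, and that $\ep\to0$ as $N\to+\infty$.

We fix $Y>0$ and $\Gamma\ge1$. Constants may depend on $Y$, $\Gamma$ and on their subscripts, but not on $N$, $n$, $B$ or $j$. We assume that $N$ is large in terms of $Y$ and $\Gamma$, and we agree that $0^0=1$. We will use the elementary inequalities
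\begin{equation}\label{eq:elem}
(j+l)^{j+l}\le2^{j+l}j^jl^l,\qquad\qquad\sum_{j\ge0}X^jj^{-\nu j}\le C_\nu\exp(C_\nu X^{1/\nu}),
\end{equation}
valid for $X\ge0$ and $\nu>0$.

Let $m$ be a complex parameter. A function $\varphi(y)\cos n\theta$ is annihilated by $\Delta+\lambda+N^{4/3}m$ if and only if
\begin{equation}\label{eq:ode}
\varphi''-\frac{N^{-2/3}}r\varphi'+\left[m+N^{-4/3}\left(\lambda-\frac{n^2}{r^2}\right)\right]\varphi=0,\qquad r=1-N^{-2/3}y.
\end{equation}
Let $\BB\varphi:=\varphi(0)$ in the Dirichlet case, and $\BB\varphi:=\varphi'(0)$ in the Neumann case. We need two solutions of \eqref{eq:ode}. The first one is
$$f(y,m):=N^{1/3}J_n\left(r\sqrt{\lambda+N^{4/3}m}\right)=\sum_{j\ge0}f_j(y)m^j,$$
which is an entire function because $n$ is even. The second one is the solution
$$h(y,m)=\sum_{j\ge0}h_j(y)m^j$$
whose Cauchy data at $y=0$ are $(1,0)$ in the Dirichlet case, and $(0,1)$ in the Neumann case. The coefficients $f_j$ and $h_j$ are real for real $y$, and
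\begin{equation}\label{eq:bc}
\BB f_0=0,\qquad\BB h_0=1,\qquad\BB h_j=0\quad\forall j\ge1.
\end{equation}

\begin{lemma}[Radial profiles]\label{lem:radial}
For all integers $a,j\ge0$ and all $y\in[0,Y]$ we have
\begin{equation}\label{eq:fine}
|\partial_y^af_j(y)|\le C_aC^jj^{-2j/3},\qquad\qquad|\partial_y^ah_j(y)|\le C_aC^jj^{-2j},
\end{equation}
and $f_0\to P_i$ uniformly in $[0,Y]$ as $N\to+\infty$. Moreover, $\Phi_j(x):=f_j(y)\cos n\theta$ is smooth in $\overline D$, and for every multi-index $\alpha$
\begin{equation}\label{eq:crude}
|\partial_x^\alpha\Phi_j(x)|\le C_\alpha e^{CN}(CN^{4/3})^jj^{-2j}\qquad\forall x\in\overline D.
\end{equation}
\end{lemma}

\begin{proof}
For every complex $\delta$, Bessel's integral reads
$$J_n(n+\delta)=\frac1{2\pi}\int_{-\pi}^{\pi}\exp\big(\im n(\sin\phi-\phi)+\im\delta\sin\phi\big)\,d\phi.$$
By periodicity we can move the path to $\phi=\xi-\im\eta$, with $\xi\in[-\pi,\pi]$ and $\eta=|\xi|/4$. Since $\eta/\sinh\eta\ge1-\eta^2/6$ and $\cos\xi\le1-2\xi^2/\pi^2$, on this path
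$$\operatorname{Re}\big[\im(\sin\phi-\phi)\big]=\cos\xi\sinh\eta-\eta\le-\left(\frac2{\pi^2}-\frac1{96}\right)\xi^2\sinh\eta\le-c|\xi|^3.$$
Since also $|\sin\phi|\le C|\xi|$, Young's inequality gives
\begin{equation}\label{eq:bessel}
|J_n(n+\delta)|\le C\int_\re e^{-cn|\xi|^3+C|\delta||\xi|}\,d\xi\le Cn^{-1/3}\exp\left(C|\delta|^{3/2}n^{-1/2}\right).
\end{equation}

Let $z$ be a square root of $\lambda+N^{4/3}m$ with nonnegative real part. Then $|z-\sqrt\lambda|\le N^{4/3}|m|/\sqrt\lambda$. Hence $|rz-n|\le CN^{1/3}(1+|m|)$ for all complex $y$ with $|y|\le Y+1$, and \eqref{eq:bessel} yields
$$|f(y,m)|\le C\exp(C|m|^{3/2}).$$
In the same complex disk the coefficients of \eqref{eq:ode}, apart from $m$, are holomorphic and bounded independently of $N$. Gronwall's lemma along rays, applied to the vector $((1+|m|)^{1/2}h,h')$, gives
$$|h(y,m)|\le C\exp(C|m|^{1/2}).$$
Now \eqref{eq:fine} follows from Cauchy's estimates in $y$ and in $m$, on the circles $|m|=j^{2/3}$ and $|m|=j^2$, respectively.

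By \eqref{eq:bessel} and Vitali's theorem, the convergence in Theorem~\ref{thm:B} is locally uniform in $\xi$. Since $r\sqrt\lambda=n+n^{1/3}(2^{-1/3}\alpha_i-y+o(1))$, we obtain that $f_0\to P_i$ uniformly in $[0,Y]$.

Finally, we have the plane wave representation
$$J_n(rz)\cos n\theta=\frac{\im^{-n}}{2\pi}\int_{-\pi}^\pi e^{\im z(x_1\cos\phi+x_2\sin\phi)}\cos n\phi\,d\phi,$$
whose right-hand side is even in $z$. Therefore $f(y,m)\cos n\theta$ is an entire function of $(x_1,x_2,m)$, bounded by $\exp(CN+CN^{2/3}|m|^{1/2})$ when $|x_1|,|x_2|\le2$. Cauchy's estimates in $x$, and on the circle $|m|=j^2N^{-4/3}$, give \eqref{eq:crude}.
\end{proof}

Let $\varphi_j$ denote either $f_j$ or $h_j$, and let $\varphi_{-1}:=0$. Comparing powers of $m$ we find that
$$\Delta(\varphi_j\cos n\theta)=-(\lambda\varphi_j+N^{4/3}\varphi_{j-1})\cos n\theta.$$
Since $N^{4/3}\ep=1/\tau$, for every $t_*$ and every smooth $\gamma$ the Tychonoff series
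\begin{equation}\label{eq:tych}
e^{-\lambda t}\sum_{j\ge0}(-\ep)^j\gamma^{(j)}\left(\frac{t-t_*}\tau\right)\varphi_j(y)\cos n\theta
\end{equation}
solves the heat equation, provided that it converges together with its derivatives. The next two lemmas give this convergence in the cases we need.

We fix a function $\chi:\re\to[0,1]$ of Gevrey order $3/2$, equal to $1$ in $[-1/2,1/2]$ and supported in $[-2/3,2/3]$. Thus $|\chi^{(j)}|\le C^{j+1}j^{3j/2}$ for every $j$. We set
$$G(s):=e^{-\Gamma s^2}\chi(s/R).$$

\begin{lemma}[Interior pulses]\label{lem:pulse}
The series
$$U(x,s):=\sum_{j\ge0}(-\ep)^jG^{(j)}(s)\Phi_j(x)$$
converges in $C^\infty(\overline D\times\re)$, it vanishes for $|s|\ge2R/3$, and
\begin{equation}\label{eq:U}
|\partial_x^\alpha\partial_s^lU(x,s)|\le C_{\alpha,l}\,e^{CN}e^{-\Gamma s^2/4}.
\end{equation}
Moreover $U=[G(s)f_0(y)+w(y,s)]\cos n\theta$, where
\begin{equation}\label{eq:w}
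|\partial_y^a\partial_s^lw(y,s)|\le C_aC^l\,l^{3l/2}\,\ep\,e^{-\Gamma s^2/4}\qquad\forall y\in[0,Y].
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy's estimate on a circle of radius $\sqrt j$, the $j$-th derivative of $e^{-\Gamma s^2}$ is bounded by $C^{j+1}j^{j/2}e^{-\Gamma s^2/2}$. The derivatives of $\chi(s/R)$ vanish unless $|s|\ge R/2$, and in that case $e^{-\Gamma s^2/4}\le e^{-R^2/16}$. From Leibniz's rule and \eqref{eq:elem} we obtain that
\begin{equation}\label{eq:G}
|G^{(j+l)}(s)|\le C^{j+l+1}\,l^{3l/2}e^{-\Gamma s^2/4}\left(j^{j/2}+e^{-R^2/16}R^{-j}j^{3j/2}\right).
\end{equation}
We estimate separately the contributions of the two terms in the last bracket. We omit the common factor $C^{l+1}l^{3l/2}e^{-\Gamma s^2/4}$, and the constants due to space derivatives.

For the second term we use \eqref{eq:crude}, which on the positive $x_1$-axis bounds also $\partial_y^af_j$. Since $1/(\tau R)\le N^{3/8}$, its contribution is at most
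$$e^{CN-R^2/16}\sum_{j\ge0}\left(\frac C{\tau R}\right)^jj^{-j/2}\le\exp\left(CN-\frac{N^{3/2}}{16}\right)\le\ep.$$

For the first term, again by \eqref{eq:crude}, the contribution in the whole disk is at most
$$e^{CN}\sum_{j\ge0}\left(\frac C\tau\right)^jj^{-3j/2}\le\exp\left(CN+C\tau^{-2/3}\right)\le e^{CN}.$$
This proves the convergence and \eqref{eq:U}.

The function $w$ is the sum of $(-\ep)^jG^{(j)}f_j$ over $j\ge1$. For $y\in[0,Y]$ we can use \eqref{eq:fine} instead of \eqref{eq:crude}, so that the first term contributes at most
$$\sum_{j\ge1}(C\ep)^jj^{-j/6}\le C\ep.$$
This proves \eqref{eq:w}.
\end{proof}

\begin{lemma}[Boundary correctors]\label{lem:corr}
Let $\gamma$ be a smooth function on an interval. Assume that $|\gamma^{(l)}(s)|\le K^ll^{3l/2}\Lambda(s)$ for every $l\ge0$, where $K\ge1$ and $\Lambda$ is bounded. Then the series
$$\mathcal E[\gamma](y,s):=\sum_{j\ge0}(-\ep)^j\gamma^{(j)}(s)h_j(y)$$
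converges with all its derivatives for $y\in[0,Y]$. It vanishes when $s$ is outside the support of $\gamma$, and
$$\BB\,\mathcal E[\gamma]=\gamma,\qquad\qquad|\partial_y^a\partial_s^l\mathcal E[\gamma](y,s)|\le C_{a,l,K}\,\Lambda(s).$$
\end{lemma}

\begin{proof}
By \eqref{eq:elem} and \eqref{eq:fine}, the $j$-th term of the differentiated series is at most $C_{a,l,K}(CK)^jj^{-j/2}\Lambda(s)$, which is summable. The boundary value follows from \eqref{eq:bc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bu}}

In this proof $|\cdot|$ is the norm of $L^2(\Omega)$.

\step{Reduction to a differential inequality}
We set $v:=u$ in the case of \eqref{eq:drift}, and $v:=A^{-1/2}\rho$ in the case of \eqref{eq:fp}. In both cases $v$ has the regularity required by Theorem~\ref{thm:A}. The function $f:=v'+Av$ satisfies, respectively,
\begin{equation}\label{eq:f0}
|f|\le|u|+|b\cdot\nabla u|\qquad\text{or}\qquad|f|\le|\rho|+|b\rho|.
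\end{equation}
For $q\ge2d$ we have the Gagliardo--Nirenberg inequality
$$\|\varphi\|_{2q/(q-2)}\le C\|\varphi\|_2^{1-d/q}\|\varphi\|_{H^1}^{d/q}.$$
Its constant does not depend on $q$, by interpolation between $q=2d$ and $q=\infty$. We apply it to $\nabla u$, using elliptic regularity, or to $\rho$. Since $A\ge1$, for almost every $t$ we obtain that
\begin{equation}\label{eq:f}
|f|\le C\Theta(q)\,|A^{1/2}v|^{1-d/q}|Av|^{d/q}\qquad\forall q\ge2d.
\end{equation}

\step{Boundedness of the quotient}
Assume by contradiction that $v(T)=0$ and $v\not\equiv0$. Then there exist $0<t_1<S\le T$ such that $v\neq0$ in $[t_1,S)$ and $v(S)=0$. In $[t_1,S)$ we consider the quotient $Q\ge1$ and the function $X:=|Av-Qv|/|v|$. Since $Av-Qv$ is orthogonal to $v$, we have $|Av|^2/|v|^2=X^2+Q^2$.

We choose $q(t):=2d+\log Q(t)$ and $\vartheta:=d/q$, so that $\vartheta\le1/2$ and $Q^\vartheta\le e^d$. From \eqref{eq:f} and Young's inequality we deduce that
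\begin{equation}\label{eq:f2}
\frac{|f|^2}{|v|^2}\le C\Theta(q)^2Q^{1-\vartheta}\left(X^{2\vartheta}+Q^{2\vartheta}\right)\le\frac{X^2}2+C\Psi(q)Q,
\end{equation}
where $\Psi(q):=\Theta(q)^{2q/(q-d)}$. Thus Theorem~\ref{thm:A} gives
\begin{equation}\label{eq:Q}
Q'+\frac{X^2}2\le C\Psi(q)Q,
\end{equation}
and in particular $q'\le C\Psi(q)$.

On the set where $\Theta(q)>q$ the integral of $\Theta^{-2}$ is finite, while on its complement $\Psi\le C\Theta^2$. Hence \eqref{eq:osgood} implies that the integral of $1/\Psi$ over $[2d,+\infty)$ diverges. On the other hand, its integral from $q(t_1)$ to $q(t)$ is at most $CT$. Therefore $q$ and $Q$ are bounded in $[t_1,S)$.

\step{Conclusion}
From \eqref{eq:Q} we now have $X\in L^2(t_1,S)$, and from \eqref{eq:f2} the same is true for $|f|/|v|$. Since
$$(\log|v|)'\ge-Q-\frac{|f|}{|v|},$$
the function $\log|v|$ is bounded from below in $[t_1,S)$. This contradicts $v(S)=0$.\qed

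\subsection{Proof of Theorem~\ref{thm:ext}}

The plan is the following. We add infinitely many pulses, whose radial profiles are alternately close to $P_1$ and $P_2$. The sum solves the heat equation and vanishes at time $T$, but it satisfies the boundary condition only approximately. We subtract two families of boundary correctors, and we cut them off in two different layers. At each time this produces an error only in a layer where one pulse is larger than the sum of all the others. In the last step we turn this error into a drift.

\step{Frequencies and times}
Let $N_0$ be a large number, which is chosen last. We denote by $o(1)$ any quantity which tends to $0$ as $N_0\to+\infty$, uniformly with respect to all indices and variables. Constants do not depend on $N_0$ or on the index of the pulse.

We set $t_0:=0$, and for every $k\ge0$
$$B_k:=\beta(\log N_k),\qquad N_{k+1}:=N_k+B_k,\qquad\tau_k:=\frac1{B_kN_k},\qquad t_{k+1}:=t_k+\tau_k.$$
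By (i) we have $B_k\le CN_k^{1/10}\le N_k^{1/8}$, and therefore $N_{k+1}^{7/8}-N_k^{7/8}\le1$. Let $R_k:=N_k^{3/4}$. Since $3/4<7/8$, using (i) again we obtain that
\begin{equation}\label{eq:slow}
\frac{N_l}{N_k},\ \frac{B_l}{B_k},\ \frac{\tau_l}{\tau_k}=1+o(1)\qquad\text{whenever }|l-k|\le3R_k.
\end{equation}

Let $T:=\lim t_k$, and let $N(t):=N_k$ for $t\in[t_k,t_{k+1})$. For every $p\in[0,2]$ we have
$$B_k^p\tau_k=B_k^{p-2}\,\frac{N_{k+1}-N_k}{N_k}\le C\int_{\log N_k}^{\log N_{k+1}}\beta(\sigma)^{p-2}\,d\sigma.$$
Summing over $k$ we obtain statement (4). For $p=0$, this and (ii) show that $T$ is finite.

Let $s_k:=(t-t_k)/\tau_k$. We say that $k$ is \emph{active} at time $t\in[0,T)$ if $|s_k|\le R_k$. By \eqref{eq:slow}, if $k$ is active at some $t\in[t_l,t_{l+1})$, then $|l-k|\le2|s_k|+1\le3R_k$. Thus only finitely many indices are active in any compact subset of $[0,T)$. Moreover,
\begin{equation}\label{eq:active}
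N_k=(1+o(1))N(t)\ \text{ for every active }k,\qquad\qquad\sum_{k\text{ active}}e^{-s_k^2}\le C.
\end{equation}

\step{Amplitudes}
Let $i(k):=1$ if $k$ is even, and $i(k):=2$ if $k$ is odd. We apply Section~\ref{sec:mode} with $N=N_k$, $B=B_k$, $i=i(k)$ and an admissible even integer $n_k$. We write $\lambda_k$, $\ep_k$, $y_k$, $G_k$, $U_k$, $w_k$, $\mathcal E_k$ for the corresponding objects. The constants $\Gamma$ and $Y$ are chosen in the next step. We set
$$E(t):=\exp\left(-\int_0^tN(t')^2\,dt'\right),\qquad\qquad e_k(t):=E(t_k)e^{-\lambda_k(t-t_k)}.$$
If $k$ is active at time $t$, then $|N(t')^2-\lambda_k|\le CB_kN_k(1+|s_k|)$ for every $t'$ between $t_k$ and $t$. Since $B_kN_k\tau_k=1$, there exists $C_0$, independent of $\Gamma$ and $Y$, such that
\begin{equation}\label{eq:C0}
\left|\log\frac{e_k(t)}{E(t)}\right|\le C_0(1+s_k^2)\qquad\text{for every active }k.
\end{equation}
We also have
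\begin{equation}\label{eq:super}
-\log E(t_l)=\sum_{k<l}\frac{N_k}{B_k^2}(N_{k+1}-N_k)\ge c\left(N_l^{7/4}-N_0^{7/4}\right).
\end{equation}

\step{Choice of the constants and of the layers}
We fix $\Gamma\ge4C_0+4$ so large that
\begin{equation}\label{eq:Gamma}
2e^{C_0}\sum_{j\ge2}e^{-(\Gamma-C_0)j^2/4}\le\frac{a_*}4,\qquad\text{where }a_*:=e^{-2C_0-9\Gamma/16}.
\end{equation}
This is possible because the left-hand side is $O(e^{-\Gamma})$. From \eqref{eq:C0} it follows that
\begin{equation}\label{eq:tail}
e_k(t)\,e^{-\Gamma s_k^2/4}\le CE(t)\,e^{-s_k^2}\qquad\text{for every active }k.
\end{equation}

Let $\delta:=a_*e^{-C_0}/8$. By Theorem~\ref{thm:B} there exist two disjoint compact intervals $L_1,L_2\subseteq(0,+\infty)$, with nonempty interior, such that
\begin{equation}\label{eq:layers}
P_i>0\qquad\text{and}\qquad|P_{3-i}|\le\delta P_i\qquad\text{in }L_i.
\end{equation}
Indeed, we can take $L_1$ around a positive zero of $P_2$, and $L_2$ far to the right. We fix $Y$ such that $L_1\cup L_2\subseteq(0,Y)$. We also fix smooth functions $\zeta_i:\re\to[0,1]$, equal to $1$ to the left of the middle third of $L_i$, and equal to $0$ to its right.

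Now we consider the regions
$$Z_k:=\left\{(x,t)\in D\times[0,T):\ |s_k|<3/4,\ \ y_k\in\operatorname{int}L_{i(k)}\right\}.$$
They are pairwise disjoint. For consecutive indices this is true because $y_{k+1}=(1+o(1))y_k$ and the two intervals are disjoint. For all other pairs the time intervals are disjoint. Every $t\in[0,T)$ belongs to the time interval of some $Z_k$.

Finally, we define a smooth partition of unity $\eta_1+\eta_2=1$ in $[0,T)$ by
$$\eta_{i(k)}(t):=\chi(s_k),\qquad\eta_{i(k+1)}(t):=1-\chi(s_k)\qquad\forall t\in[t_k,t_{k+1}].$$
If $t$ is in the support of $\eta_i$, then $|s_k|\le2/3$ for some $k$ with $i(k)=i$.

\step{The approximate solution}
Let $\mu_k(s):=\BB w_k(\cdot,s)$. We regard $\eta_i$ as a function of $s=s_k$ on the interval where $k$ is active. By \eqref{eq:slow}, its $l$-th derivative is bounded by $C^{l+1}l^{3l/2}$. By \eqref{eq:w} and Leibniz's rule, Lemma~\ref{lem:corr} applies to $\gamma=\eta_i\mu_k$, with $\Lambda(s)=C\ep_ke^{-\Gamma s^2/4}$ and with $K$ independent of $k$. Thus we can set
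$$W_{k,i}(x,t):=e_k(t)\,\mathcal E_k[\eta_i\mu_k](y_k,s_k)\cos n_k\theta,$$
$$v(x,t):=\sum_{k\ge0}\Big[e_k(t)U_k(x,s_k)-\zeta_1(y_k)W_{k,1}(x,t)-\zeta_2(y_k)W_{k,2}(x,t)\Big].$$
Only active indices contribute, and hence $v\in C^\infty(\overline D\times[0,T))$. Each term satisfies the boundary condition, because $\BB f_0=0$, the cutoffs $\zeta_i$ are equal to $1$ near $y=0$, and $\eta_1\mu_k+\eta_2\mu_k=\mu_k$.

By \eqref{eq:U}, Lemma~\ref{lem:corr}, \eqref{eq:tail} and \eqref{eq:active}, for all $\alpha$ and $l$ we have
\begin{equation}\label{eq:vglobal}
|\partial_x^\alpha\partial_t^lv|\le C_{\alpha,l}\,e^{CN(t)}E(t)\qquad\text{in }\overline D\times[0,T).
\end{equation}

Let $\LL:=\partial_t-\Delta$. The functions $e_kU_k$ and $W_{k,i}$ are constant multiples of series of the form \eqref{eq:tych}, so they solve the heat equation. Therefore
\begin{equation}\label{eq:F}
F:=\LL v=\sum_{l\ge0}\sum_{i=1}^2\Big[2\nabla\big(\zeta_i(y_l)\big)\cdot\nabla W_{l,i}+W_{l,i}\,\Delta\big(\zeta_i(y_l)\big)\Big].
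\end{equation}
At a point in the support of the term with indices $(l,i)$, the index $l$ is active, $y_l$ lies in the middle third of $L_i$, and $|s_k|\le2/3$ for some $k$ with $i(k)=i$. Since $y_k=(1+o(1))y_l$, the support of $F$ is a union of compact subsets of the regions $Z_k$, one for each $k$.

\step{Upper bounds in $Z_k$}
In $Z_k$ we write $N:=N_k$ and $B:=B_k$. Given a positive function $\Lambda(t)$, we write $\varphi=\OO(\Lambda)$ if, for all nonnegative integers $j_1,j_2,j_3$,
$$|\partial_r^{j_1}\partial_\theta^{j_2}\partial_t^{j_3}\varphi|\le C_{j_1,j_2,j_3}\,\Lambda(t)\,N^{j_1+j_2+2j_3}\qquad\text{in }Z_k.$$
These bounds can be multiplied. Moreover, if $\varphi=\OO(\Lambda)$ and $|\varphi|\ge c\Lambda$, then $1/\varphi=\OO(1/\Lambda)$.

In each active term of $v$, a derivative in $r$ costs a factor $CN^{2/3}$, a derivative in $\theta$ costs $CN$, and a derivative in $t$ costs $CN^2$. Each term of \eqref{eq:F} has an extra factor $CN^{4/3}$ from the derivatives, and a factor $\ep_l$ from the corrector. Their product is at most $CBN$. Hence \eqref{eq:fine}, \eqref{eq:w}, Lemma~\ref{lem:corr}, \eqref{eq:tail} and \eqref{eq:active} give
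\begin{equation}\label{eq:upper}
v=\OO(E),\qquad\qquad F=\OO(BNE).
\end{equation}

\step{The $k$-th pulse dominates in $Z_k$}
Let $g:=v_\theta$. We claim that
\begin{equation}\label{eq:lower}
|\nabla g|^2+N^2g^2\ge g_\theta^2+N^2g^2\ge cN^4E^2\qquad\text{in }Z_k.
\end{equation}

The first inequality holds because $r\le1$. For the second one we set $a_l:=e_l(t)G_l(s_l)/E(t)$. By \eqref{eq:C0}, in $Z_k$ we have
$$a_k\ge a_*,\qquad\qquad0\le a_l\le e^{C_0-(\Gamma-C_0)s_l^2}\quad\forall l.$$
If $l$ is active and $|l-k|\ge2$, then \eqref{eq:slow} gives
$$|s_l|\ge(1-o(1))\left(|l-k|-\tfrac34\right)\ge\tfrac12|l-k|.$$
From \eqref{eq:Gamma} and the definition of $\delta$ it follows that
\begin{equation}\label{eq:dom}
\sum_{|l-k|\ge2}a_l\le\frac{a_k}4,\qquad\qquad\delta\sum_{|l-k|=1}a_l\le\frac{a_k}4.
\end{equation}

By Lemmas~\ref{lem:radial}, \ref{lem:pulse} and~\ref{lem:corr}, and since $y_l=y_k+o(1)$ for every active $l$, we can write
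$$v=E\sum_{l\text{ active}}c_l(r,t)\cos n_l\theta,\qquad\qquad c_l=a_lP_{i(l)}(y_k)+o(1)\,e^{-s_l^2}.$$
The indices $k\pm1$ have the profile $P_{3-i(k)}$, and $y_k\in L_{i(k)}$. Thus \eqref{eq:layers} and \eqref{eq:dom} imply that
$$|c_k|-\sum_{l\ne k}|c_l|\ge\frac{a_*}2\,P_{i(k)}(y_k)-o(1)\ge c>0.$$
On the other hand $n_l=(1+o(1))N$ and $\sum|c_l|\le C$, so that
$$\frac1E\left(\frac gN,\frac{g_\theta}{N^2}\right)=-\sum_{l\text{ active}}c_l\,(\sin n_l\theta,\cos n_l\theta)+o(1).$$
Now \eqref{eq:lower} follows from the triangle inequality.

\step{Definition of the solution and of the drift}
We set
$$\kappa:=\frac F{2\left(|\nabla g|^2+N_k^2g^2\right)}\quad\text{in }Z_k,\qquad\qquad\kappa:=0\quad\text{outside }\bigcup_kZ_k.$$
By \eqref{eq:lower}, the function $\kappa$ is smooth in $\overline D\times[0,T)$, and it has the same support as $F$. We define
$$u:=v+\kappa g^2.$$
This function satisfies the boundary condition, because $\kappa$ vanishes near $\partial D\times[0,T)$. Outside the support of $F$ we have $\LL u=0$. In $Z_k$ we have
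$$\LL(\kappa g^2)=g^2\LL\kappa+2\kappa g\,\LL g-4g\,\nabla\kappa\cdot\nabla g-2\kappa|\nabla g|^2,$$
and $F-2\kappa|\nabla g|^2=2N^2\kappa g^2$. Therefore
\begin{equation}\label{eq:div}
\LL u=gM,\qquad\qquad u_\theta=g\,(1+\kappa_\theta g+2\kappa g_\theta),
\end{equation}
where
$$M:=2N^2\kappa g+g\,\LL\kappa+2\kappa\,\LL g-4\nabla\kappa\cdot\nabla g.$$
From \eqref{eq:upper} and \eqref{eq:lower} we have $g=\OO(NE)$ and $\kappa=\OO(BN^{-3}E^{-1})$. It follows that
\begin{equation}\label{eq:final}
|M|\le CB,\qquad\quad|\kappa_\theta g+2\kappa g_\theta|\le\frac{CB}N\le\frac12,\qquad\quad\kappa g^2=\OO(E).
\end{equation}

We now fix $N_0$ so large that all the previous steps apply, and we set
$$\omega:=\frac M{1+\kappa_\theta g+2\kappa g_\theta}\quad\text{in }Z_k,\qquad\qquad\omega:=0\quad\text{outside }\bigcup_kZ_k.$$
The function $\omega$ is smooth, and its support is contained in the support of $F$. Statement (1) follows from \eqref{eq:div}. Statement (3) follows from \eqref{eq:final}, \eqref{eq:slow} and the definition of $Z_k$.

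It remains to prove (2). By \eqref{eq:lower}, the function $g$ does not vanish identically on any nonempty time slice of $Z_k$. By \eqref{eq:div} and \eqref{eq:final}, the same is true for $u_\theta$. Finally, \eqref{eq:final} shows that estimate \eqref{eq:vglobal} holds also for $u$. By \eqref{eq:super}, its right-hand side tends to $0$ as $t\to T^-$. Thus $u$ and all its derivatives tend to $0$ uniformly, and $u$ extends smoothly to $\overline D\times[0,T]$ with $u(T)\equiv0$.\qed

\subsection{Proof of Theorem~\ref{thm:opt}}

We first replace $\Theta$ by the more regular function
$$\beta(\sigma):=\inf_{q\ge1}\Theta(q)\max\left\{1,\frac\sigma q\right\}.$$
This function is nondecreasing and at least $1$, and $\beta(\sigma)/\sigma$ is nonincreasing. Hence $\beta$ is locally Lipschitz continuous with $(\log\beta)'(\sigma)\le1/\sigma$, and assumption (i) of Theorem~\ref{thm:ext} holds.

Since $\Theta$ is nondecreasing, the infimum can be restricted to $q\le\sigma$. For these values we have
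$$\frac{q^2}{\Theta(q)^2}=\frac1{\Theta(q)^2}\left(1+\int_1^q2z\,dz\right)\le1+\int_1^\sigma\frac{2z}{\Theta(z)^2}\,dz.$$
Therefore, by Fubini's theorem,
$$\int_1^\infty\frac{d\sigma}{\beta(\sigma)^2}\le\int_1^\infty\frac1{\sigma^2}\left(1+\int_1^\sigma\frac{2z}{\Theta(z)^2}\,dz\right)d\sigma=1+2\int_1^\infty\frac{dz}{\Theta(z)^2}<+\infty,$$
which is assumption (ii).

We apply Theorem~\ref{thm:ext}, and we define $b$ by \eqref{eq:angular}. Let $\sigma:=\log N(t)$. The support of $b(t)$ has measure at most $Ce^{-2\sigma/3}$. Thus for every $q\ge1$
$$\|b(t)\|_q\le C\beta(\sigma)e^{-2\sigma/(3q)}\le C\Theta(q)\max\left\{1,\frac\sigma q\right\}e^{-2\sigma/(3q)},$$
with $C$ independent of $q$ and $t$. The right-hand side is at most $C\Theta(q)$, and for fixed $q$ it tends to $0$ as $t\to T^-$. The two solutions are $u$ and $u_\theta$, by Remark~\ref{rmk:fp}.\qed

\section{Applications}\label{sec:app}

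We say that a class of drifts has the backward uniqueness property if backward uniqueness holds for every $T>0$ and every drift in the class. The next two theorems apply to each of the equations \eqref{eq:drift} and \eqref{eq:fp}, with either boundary condition. We start with the classes in \eqref{eq:lps}.

\begin{thm}[Lebesgue classes]\label{thm:leb}
Let $p,q\in[1,+\infty]$. The class $L^p((0,T),L^q(D))$ has the backward uniqueness property if and only if $q=\infty$ and $p\ge2$.
\end{thm}

\begin{proof}
The sufficiency is the classical result. Indeed \eqref{eq:f0} gives $|f|\le(1+\|b\|_\infty)|A^{1/2}v|$, so that $Q'\le(1+\|b\|_\infty)^2Q$ by Theorem~\ref{thm:A}. Thus $Q$ is bounded, and we conclude as in the proof of Theorem~\ref{thm:bu}.

For the necessity we apply Theorem~\ref{thm:ext} with $\beta(\sigma):=e^{\sqrt\sigma}$. With $\sigma=\log N(t)$, statement (3) gives $\|b(t)\|_q\le Ce^{\sqrt\sigma-2\sigma/(3q)}$. Hence $b\in L^\infty_tL^q_x$ for every finite $q$. Statements (3) and (4) give $b\in L^p_tL^\infty_x$ for every $p<2$. This single drift covers all the remaining pairs $(p,q)$.
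\end{proof}

Among the exponential classes the threshold is the Gaussian one.

\begin{thm}[Exponential integrability]\label{thm:exp}
Let $\gamma>0$. The class of drifts such that
$$\sup_{0<t<T}\int_D\exp\left(|b(x,t)|^\gamma\right)dx<+\infty$$
has the backward uniqueness property if and only if $\gamma\ge2$.
\end{thm}

\begin{proof}
A drift in this class satisfies $\|b(t)\|_q\le Cq^{1/\gamma}$. Hence Theorem~\ref{thm:bu} applies when $\gamma\ge2$.

If $\gamma<2$, we choose $\nu\in(1/2,1/\gamma)$ and we apply Theorem~\ref{thm:ext} with $\beta(\sigma):=\sigma^\nu$. With $\sigma=\log N(t)$, the integral is at most $\pi+C\exp(C\sigma^{\nu\gamma}-2\sigma/3)$, which is bounded.
\end{proof}

The counterexamples are not confined to the plane.

\begin{thm}[Higher dimensions]
Let $d\ge3$, and let $\Omega$ be the smooth bounded domain
$$\Omega:=\left\{(x',x_d)\in\re^{d-1}\times\re:\ (|x'|-2)^2+x_d^2<1\right\}.$$
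Then the class of $\Theta$-bounded drifts in $\Omega$ has the backward uniqueness property if and only if \eqref{eq:osgood} holds. Theorems~\ref{thm:leb} and~\ref{thm:exp} remain true with $\Omega$ in place of $D$.
\end{thm}

\begin{proof}
The positive statements were proved without using the shape of the domain. For the negative ones, let $u$, $\rho$ and $b$ be as in Remark~\ref{rmk:fp}. We lift them to $\Omega$ by rotation, evaluating them at $(|x'|-2,x_d)$ and identifying the first coordinate direction with $x'/|x'|$. The vector field
$$b_0:=(d-2)\frac{x'}{|x'|^2}=\nabla\log|x'|^{d-2}$$
is smooth and bounded in $\Omega$. On lifted functions, the Laplacian of $\re^d$ is the planar Laplacian plus $b_0\cdot\nabla$. Hence $u$ solves \eqref{eq:drift} with drift $b-b_0$. Similarly, $|x'|^{2-d}\rho$ solves \eqref{eq:fp} with drift $b+b_0$, because its flux is $|x'|^{2-d}(\nabla\rho+b\rho)$. The boundary conditions are preserved, and adding a bounded field does not affect the integrability estimates used above.
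\end{proof}

We end with the Fokker--Planck equation with a terminal condition, whose uniqueness theory was studied in~\cite{IORT} in connection with the time reversal of diffusions. Equation \eqref{eq:fp} with no-flux conditions is the forward equation of a reflected diffusion with drift $-b$. Our example shows that the density at time $T$ need not determine the initial density, even if the drift is far inside the range \eqref{eq:lps}.

\begin{thm}[Merging of probability densities]
There exist $T>0$ and a drift $b$, bounded in $L^q(D)$ uniformly in time for every finite $q$, with the following property. Equation \eqref{eq:fp} with no-flux conditions has two solutions $\rho^+$ and $\rho^-$ which are probability densities at all times, have smooth positive initial data, and satisfy
$$\rho^+(t)\ne\rho^-(t)\quad\forall t\in[0,T),\qquad\qquad\rho^+(T)=\rho^-(T).$$
\end{thm}

\begin{proof}
Let $b$ and $\rho=u_\theta$ be as in the proof of Theorem~\ref{thm:leb}, in the Neumann case. The function $\rho(0)$ is smooth and has zero mean. Hence $1/\pi\pm\eta\rho(0)$ are positive probability densities when $\eta>0$ is small.

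Since $b\in L^\infty_tL^4_x$, the bilinear form of \eqref{eq:fp} is bounded on $H^1(D)$, and coercive up to a multiple of the squared $L^2$ norm, uniformly in time. By Lions' theorem each of these data generates a unique solution $\rho^\pm$. Testing the equation with the negative part of $\rho^\pm$ and with the constant $1$, we see that $\rho^\pm$ is nonnegative and has mass one. By uniqueness $\rho^+-\rho^-=2\eta\rho$, and the conclusion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S.~Agmon, L.~Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, \emph{Comm. Pure Appl. Math.} \textbf{20} (1967), 207--229.

\bibitem{BT} C.~Bardos, L.~Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} \textbf{50} (1973), 10--25.

\bibitem{G} J.-M.~Ghidaglia, Some backward uniqueness results, \emph{Nonlinear Anal.} \textbf{10} (1986), 777--790.

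\bibitem{GGH} M.~Ghisi, M.~Gobbino, A.~Haraux, A description of all possible decay rates for solutions of some semilinear parabolic equations, \emph{J. Math. Pures Appl.} \textbf{103} (2015), 868--899.

\bibitem{IORT} L.~Izydorczyk, N.~Oudjane, F.~Russo, G.~Tessitore, Fokker--Planck equations with terminal condition and related McKean probabilistic representation, arXiv:2007.10628.

\bibitem{J} B.~F.~Jones, Jr., A fundamental solution for the heat equation which is supported in a strip, \emph{J. Math. Anal. Appl.} \textbf{60} (1977), 314--324.

\bibitem{KT} H.~Koch, D.~Tataru, Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients, \emph{Comm. Partial Differential Equations} \textbf{34} (2009), 305--366.

\bibitem{KLP} S.~Krymskii, A.~Logunov, F.~Pagano, Eigenfunctions with double exponential rate of localization, arXiv:2501.15354.

\bibitem{K1} I.~Kukavica, Backward uniqueness for solutions of linear parabolic equations, \emph{Proc. Amer. Math. Soc.} \textbf{132} (2004), 1755--1760.

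\bibitem{K2} I.~Kukavica, Log-log convexity and backward uniqueness, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 2415--2421.

\bibitem{KL} I.~Kukavica, Q.~Le, On quantitative uniqueness for parabolic equations, arXiv:2107.11698.

\bibitem{KX1} I.~Kukavica, Q.~Xu, Quantitative decay for linear parabolic equations, arXiv:2609.30630.

\bibitem{KX2} I.~Kukavica, Q.~Xu, Quantitative parabolic decay with bounded drift, arXiv:2610.02685.

\bibitem{LM} J.-L.~Lions, B.~Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques, \emph{Math. Scand.} \textbf{8} (1960), 277--286.

\bibitem{MRR} P.~Martin, L.~Rosier, P.~Rouchon, Null controllability of the heat equation using flatness, \emph{Automatica} \textbf{50} (2014), 3067--3076.

\bibitem{Me} V.~Z.~Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, \emph{Math. USSR-Sb.} \textbf{72} (1992), 343--361.

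\bibitem{Mi} K.~Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, \emph{Arch. Rational Mech. Anal.} \textbf{54} (1974), 105--117.

\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{P} A.~Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{11} (1963), 95--100.

\bibitem{R} K.~Rowan, Superexponential dissipation enhancement on $\mathbb T^d$, arXiv:2509.02081.

\bibitem{T} A.~Tychonoff, Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur, \emph{Mat. Sbornik} \textbf{42} (1935), 199--216.

\bibitem{Y} V.~I.~Yudovich, Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid, \emph{Math. Res. Lett.} \textbf{2} (1995), 27--38.

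\end{thebibliography}

\end{document}
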